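# Breakdown without a compression threshold for the inhomogeneous nonlinear wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Young proved that solutions of $v_t=u_x$, $u_t+p(v,x)_x=0$ blow up if they stay in a compact set and the initial compression exceeds a threshold. Later work removed the compactness assumption for special pressure laws and entropy of finite total variation, but kept the threshold. We treat general convex pressure laws in media of finite, arbitrarily large total variation. We prove that every non-stationary solution whose velocity and pressure tend to the same values at $\pm\infty$ breaks down. No threshold, smallness, decay rate or a priori bound is needed. We also give a criterion for unequal end states. Finally, we show that every global classical solution that stays in a compact set has limits at $\pm\infty$ and converges uniformly to a pair of rarefaction waves.

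## 1. Introduction

Consider
$$v_t-u_x=0,\qquad u_t+p(v,x)_x=0,\qquad p_v<0. \tag{1.1}$$
This is the equation $v_{tt}+p(v,x)_{xx}=0$. For $p=p(v,S(x))$ it is the full Euler system for smooth flow in Lagrangian coordinates. Its stationary solutions are those with $u$ and $p$ constant.

### 1.1 Known results

* **Homogeneous media.** For an isentropic polytropic gas, breakdown occurs exactly when the data contain a compression (Lax [9]; Chen, Pan and Zhu [2]).
* **Small data.** John [7] and Liu [12] proved breakdown for small localized perturbations of a constant state. This requires the entropy variation to be small too. Klainerman, Wang, Yang and Yu [8] recently proved inevitable shock formation for small compactly supported data in three-dimensional irrotational isentropic flow.
* **Large data with strong compression.** Chen and Young [3, Theorem 3] assume that the solution stays in a compact set. They prove gradient blowup if one of two gradient variables is initially below a threshold $-N$. For polytropic gases with entropy of finite total variation, the compactness assumption was removed by Chen, Young and Zhang [5] for $\gamma\ge3$, and by Chen, Pan and Zhu [2] for all $\gamma>1$. Chen, Chen and Zhu [1] allowed far-field vacuum. Zheng [16] treated laws satisfying a list of structural inequalities, with piecewise monotone entropy of finite variation. All these theorems keep the threshold.
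* **Below the threshold.** A weak compression can disappear [1], and certain data without compression break down (Pan and Zhu [13]). Chen and Young [4] considered a polytropic gas with monotone entropy and data that are constant outside a bounded interval. They showed that a global shock-free solution either stops interacting in finite time or contains an asymptotic vacuum.

To my knowledge it was not known whether every nontrivial localized disturbance of a general entropy profile breaks down, even for a polytropic gas. We prove that it does.

### 1.2 Hypotheses

Let the pressure range over an open interval $J$, and write the law as $v=V(p,x)$. Put $\sigma=\sqrt{-V_p}>0$, the reciprocal of the sound speed. Then (1.1) becomes
$$\sigma(p,x)^2p_t+u_x=0,\qquad u_t+p_x=0. \tag{1.2}$$
Throughout, $V,\sigma\in C^1(J\times\mathbb R)$, and we assume (H1) and (H2).

**(H1)** For each compact interval $K\subset J$, the function $\theta_K(x)=\max_{p\in K}|\sigma_x/\sigma|(p,x)$ belongs to $L^1(\mathbb R)$.

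It follows that $0<\underline\sigma\le\sigma\le\overline\sigma$ on $K\times\mathbb R$, with constants depending on $K$. It also follows that $\sigma(p,x)\to\sigma_\pm(p)$ as $x\to\pm\infty$, uniformly on $K$.

**(H2)** The functions $\sigma_\pm$ are strictly decreasing.

This holds if $p_{vv}>0$ uniformly in $x$, as assumed in [3]. In one statement only, we also use the usual growth condition:

**(H3)** $\int^{\sup J}(\sigma_++\sigma_-)\,dp=\infty$.

For a polytropic gas, $\sigma=\mathrm{const}\cdot e^{S(x)/(2\gamma c_v)}p^{-(\gamma+1)/(2\gamma)}$, so (H1)–(H3) hold whenever $S'\in L^1$. More generally, (H1) and (H2) hold for any smooth law $V(p,S(x))$ with $V_{pp}>0$ and $S'\in L^1$. Here $S$ may be vector valued, as in the transverse MHD model of [3].

A *solution* is a $C^1$ pair $(u,p)$ with $p\in J$ that satisfies (1.2). It is *global* if it is defined on $\mathbb R\times[0,\infty)$; no bounds are imposed. It is *confined* if it takes values in a compact subset of $\mathbb R\times J$. Confinement is the a priori assumption of [3]. We write $|(u,p)|=|u|+|p|$.

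If the data $(u_0,p_0)$ have limits $(u_\pm,p_\pm)\in\mathbb R\times J$ at $\pm\infty$, set
$$U_\pm(P)=u_\pm\pm\int_{p_\pm}^P\sigma_\pm(q)\,dq,\qquad G=U_+-U_- .$$
The function $G$ is strictly increasing. If $G(p_*)=0$, put $u_*=U_\pm(p_*)$.

If moreover $p_*\le\min(p_-,p_+)$, the end states are joined by two centered rarefactions $(u^R,p^R)(x/t)$. For $\pm\xi\ge0$, the value $p^R(\xi)$ is the point of $[p_*,p_\pm]$ at which $1/\sigma_\pm$ is closest to $|\xi|$, and $u^R=U_\pm(p^R)$.

### 1.3 New results

**Theorem 1.** *Let $(u,p)$ be a global solution whose data have limits $(u_\pm,p_\pm)\in\mathbb R\times J$, and suppose $G$ has a zero $p_*\in J$. Then:*

1. *$p_*\le\min(p_-,p_+)$. In particular $u_+\ge u_-$.*
2. *The solution is confined, and $\sup_x|(u,p)(x,t)-(u^R,p^R)(x/t)|\to0$ as $t\to\infty$.*
3. *There are $\delta,C>0$, depending only on $V$ and $p_-$, such that if $u_+-u_-\le\delta$, then*
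$$\sup_{x\in\mathbb R,\ t\ge0}|(u-u_-,\,p-p_-)|\le C\,(u_+-u_-).$$

**Theorem 2.** *Every confined global solution satisfies the hypotheses of Theorem 1. In particular, its data have limits at $\pm\infty$.*

Part 3 of Theorem 1 rests on an estimate that is uniform in time and involves no derivatives.

**Theorem 3.** *For each $P\in J$ there are $\delta_0,C_0>0$ with the following property. Let $U\in\mathbb R$ and $T>0$, let $(u,p)$ be a bounded, uniformly continuous solution on $\mathbb R\times[0,T]$, and put $W=(u-U,p-P)$. If $\|W(\cdot,0)\|_\infty\le\delta_0$, then $\sup|W|\le C_0\|W(\cdot,0)\|_\infty$.*

These theorems give the following breakdown criteria.

**Corollary 4.** *Let $(u_0,p_0)$ be non-constant $C^1$ data.*

**(a)** *If the data tend to the same state in $\mathbb R\times J$ at $\pm\infty$, there is no global solution.*

**(b)** *Assume (H3), and let the data have limits $(u_\pm,p_\pm)\in\mathbb R\times J$. There is $c=c(V,p_-)>0$ such that no global solution exists if*
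$$u_+-u_-<\max\Big\{\int_{p_-}^{p_+}\sigma_+,\ \ \int_{p_+}^{p_-}\sigma_-,\ \ c\min\big(1,\|(u_0-u_-,p_0-p_-)\|_\infty\big)\Big\}.$$
*In particular, none exists if $u_+\le u_-$.*

**(c)** *There is no confined global solution unless the data have limits at both ends and $u_+>u_-$.*

Section 8 shows that the breakdown is finite-time blowup of $|u_x|+|v_x|$ in three situations: for polytropic gases in (a) and (b), under the a priori assumption of [3] in (c), and for data of small amplitude in (c).

Thus, for a polytropic gas with any entropy profile of finite variation and data with limits satisfying $u_+\le u_-$, **the solution is global if and only if it is stationary.** Part (c) also covers periodic and almost periodic $(u_0,p_0)$.

**Sharpness and scope.** Part 1 of Theorem 1 is sharp. Suppose the medium is homogeneous on each side of $[-L,L]$, and take any end states with $p_*\le\min(p_-,p_+)$. The equilibrium $(u_*,p_*)$ on $[-L,L]$, flanked by smooth outgoing simple rarefactions, is a global solution.

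A condition like (H1) is natural in Theorem 2, since periodic entropy profiles can support time-periodic flows (Temple and Young [14]). We do not estimate the lifespan. The threshold theorems still give additional information for expansive end states outside criterion (b), and [3] also covers media of infinite variation.

**Sources of the methods.** That outgoing waves must be rarefactions is used in [4] for compactly supported variation. Evolution in $x$ is classical and appears in [1, 14]. We also use the relative energy of Dafermos and DiPerna, Lax's exponential entropies [10], and R. Schmidt's Tauberian argument for slowly decreasing functions. The use of Jost solutions with Wiener's lemma comes from one-dimensional scattering theory; see for example [15].

## 2. Preliminaries

The system and its hypotheses are preserved by *time reversal*, $(t,u)\mapsto(-t,-u)$. They are also preserved by *reflection*, $(x,u)\mapsto(-x,-u)$, with the medium reflected too.

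Given a base state $(U,P)$, define
$$h(p,x)=\int_P^p\sigma(q,x)\,dq,\qquad s=u-U+h,\qquad r=u-U-h .$$
Then $\max(|r|,|s|)=|u-U|+|h|$.

Forward and backward characteristics solve $dt/dx=\sigma$ and $dt/dx=-\sigma$. Distinct characteristics of one family never meet, because the solution is $C^1$. With $D_\pm=\partial_x\pm\sigma\partial_t$, (1.2) gives
$$D_+s=h_x,\qquad D_-r=-h_x,\qquad |h_x|\le\theta_K(x)|h|\quad\text{if }p,P\in K. \tag{2.1}$$
Here $h_x$ is the derivative at fixed $p$.

We also have the energy identity
$$\eta_t+F_x=0,\qquad \eta=\tfrac12(u-U)^2+\int_P^p(q-P)\sigma(q,x)^2dq\ge0,\qquad F=(u-U)(p-P). \tag{2.2}$$

**Lemma 5.** *For each $P\in J$ there are $\delta,C>0$ with the following property. Let $(u,p)$ be a global solution and $W=(u-U,p-P)$. If $e=\limsup_{t\to\infty}|W(x_0,t)|<\delta$ for some $x_0$, then*
$$\limsup_{t\to\infty}\max_{x\in I}|W(x,t)|\le Ce$$
*for every compact interval $I$. The constants do not depend on $x_0$ or $I$.*

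*Proof.* Choose $K$ with $P$ in its interior, and let $N=\max(|r|,|s|)$. There is $\delta'>0$ such that $N<\delta'$ forces $p\in\operatorname{int}K$. For $p\in K$, the quantities $N$ and $|W|$ are comparable.

Suppose $N(x_0,t)\le e'$ for $t\ge t_0$, where $e'\exp\|\theta_K\|_1<\delta'$. Given $x_1$ and $t_1\ge t_0+2\overline\sigma|x_1-x_0|$, consider the triangle
$$\{(x,t):\ x\text{ between }x_0\text{ and }x_1,\ |t-t_1|\le2\overline\sigma|x-x_1|\}.$$
Let $n(x)$ be the maximum of $N$ on its section at $x$. This is a continuous function.

As long as $n<\delta'$ between $x_0$ and $x$, both characteristics from any point of that section reach $x=x_0$ inside the triangle. Hence (2.1) gives $n(x)\le e'+|\int_{x_0}^x\theta_Kn|$. By Gronwall's inequality and continuity, $N(x_1,t_1)\le e'\exp\|\theta_K\|_1$. ∎

## 3. The far field

For $L>0$ let $Q=\{x\ge L,\ t\ge0\}$. Traced into the past, the forward characteristic through a point of $Q$ reaches $\partial Q$. Label it $\lambda=L-y\le0$ if it arrives at $(y,0)$, and $\lambda=t\ge0$ if it arrives at $(L,t)$.

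The label $\lambda(x,t)$ is continuous, since characteristics cross both sides of $Q$ transversally. It is nondecreasing in $t$ and nonincreasing in $x$, since characteristics do not meet.

**Proposition 6.** *Let $(u,p)$ be a global solution whose data tend to $(u_+,p_+)\in\mathbb R\times J$ at $+\infty$. Let $P_0\in J$ with $P_0<p_+$. Then at least one of the following holds.*

**(A)** *Along some forward characteristic, $x,t\to\infty$ and $(u,p)\to(U_+(P),P)$, where $P\in J$ and $P<P_0$.*

**(B)** *For some $L$ the solution is confined on $Q$. There are a continuous nonincreasing function $\pi:[-\infty,\infty]\to J$ with $\pi(-\infty)=p_+$, and a function $\omega(x)\to0$, such that*
$$|p-\pi(\lambda)|+|u-U_+(p)|\le C\omega(x)\quad\text{on }Q. \tag{3.1}$$
*The characteristic $t=T_\lambda(x)$ with label $\lambda$ satisfies*
$$T_\lambda(x)/x\to\sigma_+(\pi(\lambda))\quad\text{as }x\to\infty. \tag{3.2}$$
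*With $P_R=\pi(+\infty)\le p_+$,*
$$(u,p)(x,t)\to(U_+(P_R),P_R)\quad\text{as }t\to\infty,\text{ locally uniformly in }x\in\mathbb R. \tag{3.3}$$
*Finally, $(u,p)\to(u_+,p_+)$ as $x\to+\infty$, uniformly on bounded time intervals.*

*Proof.* Choose $K'=[k_0,k_1]$ with $k_0<P_0<p_+<k_1$, and a compact interval $K\subset J$ containing $K'$ in its interior. Let
$$d=\min\{\operatorname{dist}(K',\partial K),\ P_0-k_0,\ k_1-p_+\}.$$
Use the base state $(u_+,p_+)$, and put
$$M=\sup_{K\times\mathbb R}|h|,\qquad H=U_+-u_+,\qquad \omega(x)=\sup_{y\ge x}|r(y,0)|+M\int_x^\infty\theta_K .$$
Then $\omega$ decreases to $0$, and $|h(p,x)-H(p)|\le\omega(x)$ for $p\in K$.

Fix $L$ so that $p_0(x)\in\operatorname{int}K'$ for $x\ge L$ and $4\omega(L)/\underline\sigma<d$. Define
$$\tau=\sup\{t:\ p(L,t')\in K'\text{ for }0\le t'\le t\}\in(0,\infty],\qquad \Omega=\{(x,t)\in Q:\lambda\le\tau\}.$$

*Step 1: an estimate.* Call $Z=(x,t)$ *tame* if its backward characteristic, traced into the past, reaches $t=0$ with $p\in K$ throughout. By (2.1), $|r(Z)|\le\omega(x)$ at a tame point.

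Let $Z,Z'$ be tame points on one forward characteristic, with $x\le x'$ and $p\in K$ between them. Then $|s(Z)-s(Z')|\le\omega(x)$. Since $h=(s-r)/2$, the values of $h$ at these points differ by at most $\frac32\omega(x)$. The values of $H(p)$ therefore differ by at most $\frac72\omega(x)$. Hence
$$|p(Z)-p(Z')|\le4\omega(x)/\underline\sigma,\qquad |u(Z)-U_+(p(Z))|\le2\omega(x). \tag{3.4}$$

*Step 2: $p\in\operatorname{int}K$ on $\Omega$.* Suppose not. Let $\Delta=\{(x,t)\in Q:x+2t/\underline\sigma\le R\}$. For large $R$, the compact set $\Omega\cap\Delta$ contains a point where $p\notin\operatorname{int}K$. Choose such a point $Z'$ with least time $t'$; then $t'>0$.

By continuity from below, $p\in K$ on $\Omega'=\Omega\cap\Delta\cap\{t\le t'\}$. A backward characteristic traced into the past from $\Omega'$ stays in $\Omega$, by monotonicity of $\lambda$. It stays in $\Delta$, because its speed is at most $1/\underline\sigma$. So every point of $\Omega'$ is tame.

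The forward characteristic through $Z'$ runs in $\Omega'$ from a point $Z\in\partial Q$ with $p(Z)\in K'$. By (3.4), $p(Z')\in\operatorname{int}K$, a contradiction.

It follows that every point of $\Omega$ is tame.

*Step 3: limits along characteristics.* Each characteristic with label $\lambda\le\tau$ extends to $x=+\infty$. By (3.4), $p$ has a limit $\pi(\lambda)$ along it, and
$$|p-\pi(\lambda)|\le4\omega(x)/\underline\sigma .$$
Thus $\pi$ is continuous, as a locally uniform limit of continuous functions. Evaluating at $t=0$ shows that $\pi(\lambda)\to p_+$ as $\lambda\to-\infty$. The equation $T_\lambda'=\sigma$ gives (3.2).

If $\lambda<\mu\le\tau$, then $T_\lambda<T_\mu$, so $\sigma_+(\pi(\lambda))\le\sigma_+(\pi(\mu))$. By (H2), $\pi$ is nonincreasing. In particular $\pi\le p_+$.

*Step 4: the alternative.* Suppose $\tau<\infty$. Then $p(L,\tau)\in\{k_0,k_1\}$ and $|p(L,\tau)-\pi(\tau)|<d$. The value $k_1$ is excluded by $\pi\le p_+$. Thus $\pi(\tau)<k_0+d\le P_0$, and (A) holds.

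Suppose $\tau=\infty$. Then $\Omega=Q$, and (3.1) holds. For fixed $x\ge L$ we have $\lambda(x,t)\to\infty$ as $t\to\infty$, so
$$\limsup_{t\to\infty}|(u,p)(x,t)-(U_+(P_R),P_R)|\le C\omega(x).$$
Apply Lemma 5 with $x_0=x$ and let $x\to\infty$. This gives (3.3). The last assertion of (B) holds because $\lambda\to-\infty$ as $x\to\infty$, uniformly for bounded $t$. ∎

By reflection, the same proposition holds at $-\infty$, with $U_-$ and a limit pressure $P_L\le p_-$.

## 4. Proof of Theorem 1, parts 1 and 2

Apply Proposition 6 on both sides, with $P_0<\min(p_*,p_-,p_+)$. We first exclude (A).

On each side define a curve $x=X_\pm(t)$ for large $t$. If (A) holds on that side, take the characteristic in (A). Otherwise take $X_\pm\equiv\pm1$. Use (2.2) with base state $(u_*,p_*)$, and set
$$E(t)=\int_{X_-(t)}^{X_+(t)}\eta\,dx\ge0 .$$
Then
$$E'=(X_+'\eta-F)\big|_{X_+}+(F-X_-'\eta)\big|_{X_-}. \tag{4.1}$$

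On the curve $u=U_+(p)$, the limits of $F$ and $\eta$ as $x\to+\infty$ are
$$F_+(p)=(U_+(p)-u_*)(p-p_*)\ge0,\qquad \eta_+(p)=\tfrac12(U_+(p)-u_*)^2+\int_{p_*}^p(q-p_*)\sigma_+^2\,dq .$$
Differentiation gives $\eta_+'=\sigma_+F_+'$, and $F_+'<0$ for $p<p_*$. By (H2), for $P<p_*$,
$$\eta_+(P)=\int_P^{p_*}\sigma_+|F_+'|\,dq<\sigma_+(P)F_+(P).$$

If (A) holds on the right, the first term of (4.1) therefore tends to $\eta_+(P)/\sigma_+(P)-F_+(P)<0$. Otherwise, by (3.3), it tends to $-F_+(P_R)\le0$. By reflection, the same statements hold for the second term. So if (A) held on either side, $E'$ would have a negative limit. This contradicts $E\ge0$.

Hence (B) holds on both sides. The two limits given by (3.3) must agree. Thus $P_R=P_L$ is a zero of $G$ and equals $p_*$. This proves $p_*\le\min(p_-,p_+)$. Moreover
$$u_+-u_-=\int_{p_*}^{p_+}\sigma_++\int_{p_*}^{p_-}\sigma_- , \tag{4.2}$$
and both terms are nonnegative. Part 1 follows.

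Confinement follows from (B) for large $|x|$, and from continuity and (3.3) for bounded $x$.

For uniform convergence, take any sequence $(x_n,t_n)$ with $t_n\to\infty$. If $x_n$ is bounded, use (3.3). By reflection and passage to a subsequence, it remains to treat
$$x_n\to+\infty,\qquad \lambda(x_n,t_n)\to\lambda\in[-\infty,\infty],\qquad x_n/t_n\to\xi\in[0,\infty].$$
By (3.1), $(u,p)(x_n,t_n)\to(U_+(\pi(\lambda)),\pi(\lambda))$.

For real $\mu<\lambda$ we have $t_n>T_\mu(x_n)$ for large $n$. By (3.2), $\xi\le1/\sigma_+(\pi(\mu))$, so $p^R(\xi)\le\pi(\mu)$. Likewise $p^R(\xi)\ge\pi(\mu)$ for real $\mu>\lambda$. Since $\pi$ is continuous and $p_*\le p^R(\xi)\le p_+$, we get $p^R(\xi)=\pi(\lambda)$. This proves part 2. ∎

## 5. A linear Liouville theorem

We use the Paley–Wiener theorem [6, Ch. 2, Theorem 4.1]:

> If $k\in L^1(0,\infty)$ and its Laplace transform satisfies $1+\hat k(z)\ne0$ for $\operatorname{Re}z\ge0$, then $\boldsymbol\delta_0+k$ has a convolution inverse $\boldsymbol\delta_0+k_1$ with $k_1\in L^1(0,\infty)$.

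Here $\boldsymbol\delta_a$ is the unit mass at $a$.

**Lemma 7.** *Let $\sigma_0\in C^1(\mathbb R)$ be positive, with $\kappa=\sigma_0'/\sigma_0\in L^1$. Let $u,p\in L^\infty(\mathbb R\times(-\infty,0))$ satisfy*
$$\sigma_0^2p_t+u_x=0,\qquad u_t+p_x=0$$
*in distributions. Suppose that $|u+\sigma_0p|\le e_-(x)$ and $|u-\sigma_0p|\le e_+(x)$ almost everywhere, where $e_\pm$ are continuous and $e_\pm(x)\to0$ as $x\to\pm\infty$. Then $u=p=0$.*

*Proof.* Mollify in $t$ with a kernel supported in $(0,\infty)$. This preserves the hypotheses, and it suffices to treat the mollified solution. All its $t$-derivatives are bounded. By the equations, each of them is a $C^1$ function of $x$ with values in $C_b(-\infty,0]$.

Put
$$y=\int_0^x\sigma_0,\qquad f_\pm=\frac{u\pm\sigma_0p}{\sqrt{\sigma_0}},\qquad g=\frac{\kappa}{2\sigma_0}.$$
Then $g$ is continuous, $g\in L^1(dy)$, and
$$(\partial_y+\partial_t)f_+=-gf_-,\qquad(\partial_y-\partial_t)f_-=-gf_+ . \tag{5.1}$$
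Also $\sup_t|f_-|\to0$ as $y\to+\infty$, and $\sup_t|f_+|\to0$ as $y\to-\infty$.

*Jost solutions.* Let $\mathcal A=\mathbb R\boldsymbol\delta_0\oplus L^1(0,\infty)$. This is a commutative Banach algebra under convolution, and it acts by convolution on $C_b(-\infty,0]$. Consider
$$A(y)=\boldsymbol\delta_0+\int_y^\infty g(y')B(y')\,dy',\qquad B(y)=\int_y^\infty g(y')\,\boldsymbol\delta_{2(y'-y)}*A(y')\,dy', \tag{5.2}$$
with the integrals taken as measures. The term $\boldsymbol\delta_0$ in $A$ contributes the $L^1$ function $\tau\mapsto\frac12g(y+\tau/2)$ to $B$.

The $j$-th term of the Volterra series has norm at most $(\int_y^\infty|g|)^j/j!$. So (5.2) has a solution for which $A-\boldsymbol\delta_0$ and $B$ are bounded continuous functions of $y$ with values in $L^1$. Both tend to $0$ as $y\to+\infty$.

For a fixed function $\phi(t)$ with bounded derivatives, (5.2) gives
$$\partial_y(A\phi)=-gB\phi,\qquad\partial_y(B\phi)=-gA\phi+2B\phi' .$$
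Let $w=Af_--Bf_+$. By (5.1),
$$w_y=-gBf_-+A(\partial_tf_--gf_+)+gAf_+-2B\partial_tf_++B(\partial_tf_++gf_-)=w_t .$$
Hence $w(y,t)=w(y+\ell,t-\ell)$ for $\ell>0$. The right side tends to $0$ as $\ell\to\infty$. Thus $Af_-=Bf_+$.

*Invertibility.* The Laplace transforms $a(y,z)$ and $b(y,z)$ of $A$ and $B$ satisfy $a_y=-gb$ and $b_y=2zb-ga$. For $\operatorname{Re}z\ge0$,
$$\partial_y(|a|^2-|b|^2)=-4\operatorname{Re}z\,|b|^2\le0 .$$
Since $|a|^2-|b|^2\to1$ as $y\to+\infty$, we get $|a|>|b|$ everywhere.

Replace $y$ by $-y$, replace $g(y)$ by $-g(-y)$, and exchange $f_+$ with $f_-$. This preserves (5.1). So at each $y$ we also obtain $\tilde A\in\boldsymbol\delta_0+L^1$ and $\tilde B\in L^1$ with $\tilde Af_+=\tilde Bf_-$ and $|\tilde a|>|\tilde b|$.

By commutativity, $(A\tilde A-B\tilde B)f_\pm=0$. The element $A\tilde A-B\tilde B$ lies in $\boldsymbol\delta_0+L^1$, and its transform $a\tilde a-b\tilde b$ has no zero in $\operatorname{Re}z\ge0$. It is therefore invertible, and $f_\pm=0$. ∎

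## 6. Proofs of Theorem 3 and of Theorem 1, part 3

### Proof of Theorem 3

We may take $U=0$. Write $m=\sup|W|$ and $\varepsilon=\|W(\cdot,0)\|_\infty$. It suffices to find $\delta_1>0$ and $C_0\ge1$, independent of $T$, such that
$$m\le\delta_1\quad\Longrightarrow\quad m\le C_0\varepsilon. \tag{6.1}$$
Indeed, $\sup_{\mathbb R\times[0,t]}|W|$ is continuous in $t$. If $\varepsilon\le\delta_0:=\delta_1/(2C_0)$, then (6.1) prevents it from reaching $\delta_1$.

Suppose (6.1) fails for all choices of the constants. Then there are solutions $(u_n,p_n)$ on $\mathbb R\times[0,T_n]$ with $0<m_n\to0$ and $\varepsilon_n/m_n\to0$. We will construct a nonzero solution of the problem in Lemma 7.

Fix $K$ with $P$ in its interior. Put $\sigma_0=\sigma(P,\cdot)$ and $\kappa=\sigma_0'/\sigma_0$. Below, $c_1,c_2$ are positive constants independent of $n$.

*Step 1: a potential oscillates on a box of fixed size.* Choose $Z_n$ with $|W_n(Z_n)|\ge m_n/2$. After passing to a subsequence and reflecting if necessary,
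$$|\sigma_0^{-1/2}s_n|(Z_n)\ge c_1m_n .$$
Let $\Gamma_n$ be the forward characteristic from $t=0$ to $Z_n$. Since $s-2h=r$, (2.1) gives
$$D_+(\sigma_0^{-1/2}s)=\sigma_0^{-1/2}(h_x-\kappa h)-\psi r,\qquad\psi=\frac{\kappa}{2\sqrt{\sigma_0}}\in L^1 .$$
Moreover $|h_x-\kappa h|\le\vartheta_n(x)|h|$, where
$$\vartheta_n(x)=\max_{|q-P|\le m_n}\big|(\sigma_x/\sigma)(q,x)-\kappa(x)\big|\le2\theta_K(x).$$
By dominated convergence, $\|\vartheta_n\|_1\to0$. Hence $|\int_{\Gamma_n}\psi r_n\,dx|\ge(c_1-o(1))m_n$.

Since $|r_n|\le Cm_n$, we can fix $\varphi\in C_c^1(-L,L)$, for some $L$, so close to $\psi$ in $L^1$ that
$$\Big|\int_{\Gamma_n}\varphi r_n\,dx\Big|\ge c_1m_n/2\quad\text{for large }n.$$

Because $u_t+p_x=0$, there is a function $\Psi_n$ with $\partial_x\Psi_n=u_n$ and $\partial_t\Psi_n=-(p_n-P)$. For $|x|\le L$,
$$D_+\Psi_n=u_n-\sigma(p_n,x)(p_n-P)=r_n+O(m_n^2).$$
Let $\Gamma_n'=\Gamma_n\cap\{|x|\le L\}$. Integrating by parts along it gives, for large $n$,
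$$c_1m_n/3\le\Big|\int_{\Gamma_n'}\varphi\,d\Psi_n\Big|\le\big(2\|\varphi\|_\infty+\|\varphi'\|_1\big)\operatorname*{osc}_{\Gamma_n'}\Psi_n .$$
Let $t_n$ be the last time on $\Gamma_n'$, and put $\ell=2L\overline\sigma$. We have shown that
$$\Gamma_n'\subset[-L,L]\times[t_n-\ell,t_n],\qquad \operatorname*{osc}_{\Gamma_n'}\Psi_n\ge c_2m_n. \tag{6.2}$$

*Step 2: passage to the limit.* Extend $\Psi_n$ to $t<0$ by $\Psi_n(x,t)=\Psi_n(x,0)$. On $\mathbb R\times(-\infty,0]$ define
$$\tilde\Psi_n(x,t)=\frac{\Psi_n(x,t+t_n)-\Psi_n(0,t_n)}{m_n}.$$
These functions are uniformly Lipschitz. A subsequence converges locally uniformly to a function $\Psi$, and the gradients converge weak-$*$. By (6.2), $\Psi$ is not constant. So $(\tilde u,\tilde p)=(\Psi_x,-\Psi_t)$ is bounded and nonzero, and $\tilde u_t+\tilde p_x=0$.

Next let $w_n=(V(p_n,x)-V(P,x))/m_n$. Then
$$\partial_tw_n=\partial_x(u_n/m_n),\qquad w_n=-\sigma_0^2\,(p_n-P)/m_n+o(1),$$
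where the error is uniform in $t$ and locally uniform in $x$.

Extend $w_n$ and $u_n/m_n$ by zero to $t<0$. This adds to the first equation a measure on $t=0$ with density $O(\varepsilon_n/m_n)$. The gradient of the extended part of $\Psi_n/m_n$ is also $O(\varepsilon_n/m_n)$. Both errors vanish in the limit. Translating by $t_n$ and letting $n\to\infty$ gives $\sigma_0^2\tilde p_t+\tilde u_x=0$.

Finally, integrating (2.1) from $t=0$ gives
$$|s_n|\le C\varepsilon_n+Cm_n\int_{-\infty}^x\theta_K,\qquad |r_n|\le C\varepsilon_n+Cm_n\int_x^\infty\theta_K .$$
In the limit,
$$|\tilde u+\sigma_0\tilde p|\le C\int_{-\infty}^x\theta_K,\qquad|\tilde u-\sigma_0\tilde p|\le C\int_x^\infty\theta_K .$$
Lemma 7 gives $\tilde u=\tilde p=0$, a contradiction. ∎

### Proof of Theorem 1, part 3

Let $D=u_+-u_-$ and $W=(u-u_-,p-p_-)$. If $D$ is small, (4.2) gives first $p_--p_*\le CD$ and then $p_+-p_*\le CD$. The constants depend only on $V$ and $p_-$. Since $u_-\le u^R\le u_+$, part 2 yields
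$$\limsup_{T\to\infty}\|W(\cdot,T)\|_\infty\le C_1D .$$

By the last assertion of Proposition 6(B), on both sides, the solution is uniformly continuous on each strip $\mathbb R\times[0,T]$. If $C_1D<\delta_0$, then for large $T$ we may apply Theorem 3 to the time-reversed solution $(-u,p)(x,T-t)$. This gives
$$\sup_{\mathbb R\times[0,T]}|W|\le C_0\|W(\cdot,T)\|_\infty .$$
Letting $T\to\infty$ gives $\sup|W|\le C_0C_1D$. ∎

## 7. Proof of Theorem 2

Fix a bound for $|u|$ and a compact interval $K_0\subset J$ containing the values of $p$. Choose $k\in J$ with $k<\min K_0$, and let $K=[k,\max K_0]$. Use a base state $(0,P)$ with $P\in K_0$. In this section put
$$\omega(x)=\sup_{K\times\mathbb R}|h|\cdot\int_x^\infty\theta_K .$$
To the right of $x$, each of $s$ and $r$ varies by at most $\omega(x)$ along its characteristics.

**Lemma 8.** *For every $\delta>0$ there are $X_\delta$ and $C_\delta$ with the following property. Let $t_1(x)<t_2(x)$, $X\le x\le Y$, be forward characteristics of a solution that obeys the above bounds in the closed region between them. If $X\ge X_\delta$ and $s(X,t_2(X))\ge s(X,t_1(X))+\delta$, then*
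$$Y-X\le C_\delta\,\big(t_2(X)-t_1(X)\big).$$

*Proof.* For $n\ge1$ define $\rho(p,x)$ on $K\times\mathbb R$ by
$$\rho_p=n(\sigma^2-\rho^2),\qquad\rho(k,x)=\overline\sigma .$$
Then $\underline\sigma\le\rho\le\overline\sigma$. Differentiating the equation in $x$ gives $|\rho_x|\le C_n\theta_K$.

Put $q=\exp\big(nu+n\int_P^p\rho\,dp'\big)$. Then $q_p=n\rho q$ and $(\rho q)_p=n\sigma^2q$. So along solutions of (1.2),
$$\partial_t(\rho q)+\partial_xq=bq,\qquad b=n\int_P^p\rho_x\,dp',\qquad|b|\le C_n\theta_K. \tag{7.1}$$

We next estimate $\Phi=(\rho-\sigma)q$. As $x\to\infty$, $\rho$ converges uniformly to the solution $\rho_+$ of the same equation with $\sigma_+$ in place of $\sigma$. Let $d=\rho_+-\sigma_+$. Variation of constants gives
$$d(p)=d(k)\,e^{-n\int_k^p(\rho_++\sigma_+)}+\int_k^pe^{-n\int_{p'}^p(\rho_++\sigma_+)}\,\nu(dp'),$$
where $\nu$ is the positive Stieltjes measure of $-\sigma_+$. For $p\in K_0$ and small $\ell>0$, it follows that
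$$e^{-2n\overline\sigma\ell}\big(\sigma_+(p-\ell)-\sigma_+(p)\big)\le d(p)\le\sigma_+(p-\ell)-\sigma_+(p)+\overline\sigma e^{-2n\underline\sigma\ell}.$$
By continuity of $\sigma_+$ and (H2), $d\to0$ and $n^{-1}\log d\to0$ uniformly on $K_0$ as $n\to\infty$.

We can therefore fix first $n$ and then $X_\delta$ so that $\omega(X_\delta)\le\delta/8$ and
$$\Phi>0,\qquad|n^{-1}\log\Phi-s|\le\delta/8\qquad\text{for }x\ge X_\delta,\ p\in K_0 .$$

Let subscripts $1,2$ denote values on the two characteristics. Then $s_2-s_1\ge3\delta/4$ on $[X,Y]$, so $\Phi_2\ge e^{n\delta/2}\Phi_1$. Since $s$ is bounded, $\Phi_2-\Phi_1\ge c>0$, with $c$ independent of the characteristics.

Set $I(x)=\int_{t_1(x)}^{t_2(x)}q\,dt>0$. By (7.1),
$$I'=\Phi_1-\Phi_2+\int_{t_1}^{t_2}bq\,dt\le-c+C_n\theta_KI .$$
Since $\theta_K\in L^1$ and $I(Y)>0$, Gronwall's inequality gives $Y-X\le CI(X)$. As $q$ is bounded, the lemma follows. ∎

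Now let $(u,p)$ be confined and global. Its forward characteristics extend to $x=+\infty$. Lemma 8 therefore gives
$$s(x,t_2)\le s(x,t_1)+\delta\qquad\text{for }x\ge X_\delta,\ 0\le t_1<t_2. \tag{7.2}$$

The backward characteristics through $(x,t_1)$ and $(x,t_2)$ extend to the right over a distance of at least $t_1/\overline\sigma$. Time reversal turns them into forward characteristics, reverses their order, and turns $-r$ into $s$. So Lemma 8 also gives $\beta_\delta\in(0,1]$ such that
$$r(x,t_2)\le r(x,t_1)+\delta\qquad\text{for }x\ge X_\delta,\ 0<t_1<t_2\le(1+\beta_\delta)t_1. \tag{7.3}$$
Enlarge $X_\delta$ so that the reflected statements hold for $x\le-X_\delta$.

*Step 1: $s(\cdot,0)$ has a limit at $+\infty$.* Let $X_\delta\le y_1<y_2$. Follow the forward characteristic from $(y_1,0)$ to $x=y_2$ and apply (7.2) there. This gives
$$s(y_1,0)-\omega(y_1)\le s(y_2,0)+\delta .$$
Hence $\limsup s(\cdot,0)\le\liminf s(\cdot,0)+\delta$ at $+\infty$, for every $\delta>0$.

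*Step 2: $r$ is nearly constant in time average.* Let $0<\delta<1$ and $X\ge X_\delta$. In this step $C$ and the $O(\cdot)$ constants do not depend on $\delta$ or $X$.

By (7.2) and its reflection, there are constants $s^*,r^*$ such that, for large $t$,
$$u=s^*-h(p,X)+O(\delta)\ \text{ at }x=X,\qquad u=r^*+h(p,-X)+O(\delta)\ \text{ at }x=-X. \tag{7.4}$$

Let $\langle f\rangle_\pm=T^{-1}\int_0^Tf(\pm X,t)\,dt$, with corresponding variances and covariances. Integrate (1.1) and (2.2) over $[-X,X]\times[0,T]$. Since the solution is confined,
$$\langle f\rangle_+-\langle f\rangle_-\to0\quad\text{as }T\to\infty,\qquad\text{for }f=u,\ p,\ up .$$
Thus $\operatorname{Cov}_+(u,p)-\operatorname{Cov}_-(u,p)\to0$.

On the other hand, (7.4) and $h_p\ge\underline\sigma$ give, for large $T$,
$$\operatorname{Cov}_+(u,p)\le-\underline\sigma\operatorname{Var}_+p+C\delta,\qquad\operatorname{Cov}_-(u,p)\ge\underline\sigma\operatorname{Var}_-p-C\delta .$$
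Hence $\operatorname{Var}_\pm p\le C\delta$. With $\bar p_T=\langle p\rangle_+$, we obtain $\langle|p-\bar p_T|\rangle_\pm\le C\sqrt\delta$ for large $T$.

Comparing the two averages of $u$ in (7.4) now gives
$$h(\bar p_T,X)+h(\bar p_T,-X)=s^*-r^*+O(\sqrt\delta).$$
The left side has derivative at least $2\underline\sigma$ in $\bar p_T$. So for large $T$, all the $\bar p_T$ lie in one interval of length $C\sqrt\delta$. Since $r=s-2h$, there is a constant $\bar r$ such that
$$\frac1T\int_0^T|r(X,t)-\bar r|\,dt\le C\sqrt\delta\quad\text{for all large }T. \tag{7.5}$$

*Step 3: $r(\cdot,0)$ has a limit at $+\infty$.* Fix $\epsilon>0$ and put $\beta=\beta_\epsilon$. Choose $\delta$ with $2C\sqrt\delta/\beta\le\epsilon$, where $C$ is the constant in (7.5). Then choose $X\ge\max(X_\delta,X_\epsilon)$ with $\omega(X)\le\epsilon$.

Use (7.3) with $\epsilon$ in place of $\delta$, and average it over $[t,(1+\beta)t]$ and over $[t/(1+\beta),t]$. Together with (7.5), this gives
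$$|r(X,t)-\bar r|\le\epsilon+2C\sqrt\delta/\beta\le2\epsilon\quad\text{for large }t .$$
The backward characteristic from $(y,0)$ reaches $x=X$ at a time that tends to infinity with $y$. Hence $|r(y,0)-\bar r|\le3\epsilon$ for large $y$. Since $\epsilon$ is arbitrary, $r(\cdot,0)$ converges.

*Step 4: conclusion.* By Steps 1 and 3, $u_0$ and $h(p_0(x),x)$ converge at $+\infty$. Hence $p_0$ converges too. Reflection gives the limits at $-\infty$.

Apply Proposition 6 on both sides with $P_0=k$. Alternative (A) is impossible, because $p\in K_0$. So (B) holds on both sides, and comparing the limits (3.3) shows that $G(P_R)=0$. ∎

## 8. Proof of Corollary 4, and gradient blowup

**(a)** If the end states coincide, then $G(p_-)=0$. By Theorem 1, part 3, a global solution would be constant.

**(b)** Suppose a global solution exists, and let $D=u_+-u_-$. If $G$ has no zero, then $G>0$ on $J$ by (H3). If it has a zero, Theorem 1, part 1, applies. In both cases $G(\min(p_-,p_+))\ge0$. This says that $D$ is at least each of the first two terms in the maximum.

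Take $\delta$ and $C$ from Theorem 1, part 3, and decrease $\delta$ so that $\delta<\int_{\inf J}^{p_-}\sigma_-$. If $D\le\delta$, then $G<0$ near $\inf J$, so $G$ has a zero and part 3 applies. In all cases, therefore,
$$D\ge\min\big\{\delta,\ C^{-1}\|(u_0-u_-,p_0-p_-)\|_\infty\big\}.$$
Take $c=\min(\delta,1/C)$.

**(c)** By Theorem 2, a confined global solution satisfies the hypotheses of Theorem 1. Hence $u_+\ge u_-$, and equality forces the solution to be constant. ∎

**The nature of the breakdown.** Assume now, as in [3], that $V\in C^3$, with derivatives bounded on each $K\times\mathbb R$. Let the data be bounded in $C^1$, with $p_0$ in a compact subset of $J$.

The classical local theory [11] gives a solution on a maximal interval $[0,T_*)$. On each $[0,T]$ with $T<T_*$, it is confined and has bounded first derivatives. If $T_*<\infty$, one of these two properties fails on $[0,T_*)$. In each of the following cases,
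$$T_*<\infty\qquad\text{and}\qquad\limsup_{t\uparrow T_*}\big(\|u_x(\cdot,t)\|_\infty+\|v_x(\cdot,t)\|_\infty\big)=\infty .$$

1. **General law, under the a priori assumption of [3].** Suppose the solution is confined on $[0,T_*)$, and the data are among those excluded by Corollary 4(c). Then $T_*<\infty$, so the gradient bound must fail.

2. **General law, small amplitude, no a priori assumption.** Suppose such data are sufficiently close to an equilibrium in $L^\infty$. Theorem 3 shows that the solution is confined, so case 1 applies.

3. **Polytropic gas, any amplitude, no a priori assumption.** Let $\gamma>1$, let $S$ be bounded in $C^2$ with $S'\in L^1$, and let the data satisfy (a) or (b) of Corollary 4. This regularity of $S$ suffices for the local theory, and $T_*<\infty$ by the corollary. Under these hypotheses on $S$, the velocity and density of a $C^1$ solution with such data are bounded uniformly in time ([5]; see also [2, §3]). If $u_x$ and $v_x$ stayed bounded, then $v_t=u_x$ would also bound $v$ from above on $[0,T_*)$. The solution would then be confined with bounded first derivatives, contradicting the maximality of $T_*$.
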